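\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, mathtools, enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Limit points along linear fractional sequences]{Limit points of
multiplicative functions along linear fractional sequences: a short proof}
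\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J71, 11N64}

\begin{abstract}
Let $f$ be a unimodular completely multiplicative function, and suppose that
$b\neq d$ and $a\mid\lcm(b,d)$. Leung recently showed that the limit points of
$f((an+b)/(an+d))$ form a closed subgroup of the unit circle, and identified
this subgroup. We give a short proof which replaces equidistribution by a
positivity argument on one arithmetic progression at a time, and which treats
finite and infinite order together.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the unit circle, and let
\[
\M:=\operatorname{Hom}(\Q_{>0},\T)
\]
be the group of unimodular completely multiplicative functions. Write
$\omega(z_n)$ for the set of subsequential limits of a sequence $(z_n)$, and
$\mu_k$ for the group of $k$-th roots of unity. If a twist $f\cdot n^{-it}$ of
$f\in\M$ has order $k$ in $\M$, then $\omega(f(r_n))\subseteq\mu_k$ for every
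sequence of positive rationals $r_n\to1$. One may ask for which sequences this
is the only constraint.

Settling a conjecture of K\'atai and Subbarao, Klurman and Mangerel \cite{KM18}
proved that there is no other constraint when $r_n=(n+1)/n$. For
$r_n=(an+b)/(an+d)$ with $b\neq d$, Charamaras, Mountakis, and Tsinas
\cite{CMT25} found that $1\in\omega(f(r_n))$ holds for all $f\in\M$ exactly when
$a\mid\lcm(b,d)$. Leung and T\'afula \cite{LT25} reproved this combinatorially,
for several functions at once. The full limit set was then determined by Leung
\cite[Theorem 1.1]{Leu26}.

\begin{theorem}[Leung]\label{thm:main}
Suppose that the integers $a\geq1$ and $b,d\geq0$ satisfy $b\neq d$ and
$a\mid\lcm(b,d)$, and let $f\in\M$. Then
\[
\omega\left(f\left(\frac{an+b}{an+d}\right)\right)=
\begin{cases}
\mu_k & \text{if some twist $f\cdot n^{-it}$ with $t\in\R$ has order $k\in\N$,}\\
\T & \text{if no such twist has finite order.}
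\end{cases}
\]
\end{theorem}

Following \cite{CMT25}, the proof in \cite{Leu26} averages over a family of
progressions indexed by a multiplicative F\o{}lner sequence, in order to make
Fourier coefficients small. In this paper, we observe that it is enough for them
to be \emph{non-negative}, and that this happens on a single progression. For a
suitable fraction $S/T$, we pass to a progression on which
\[
\frac{an+b}{an+d}=\frac ST\cdot\frac uv
\]
for two linear forms $u,v$. After twisting $f$, the mean of $f^h(u/v)$ is
non-negative whenever $f^h$ is pretentious, because each $p$-adic valuation of
$u/v$ is symmetrically distributed about zero. The other powers are negligible
at suitable scales. The Fej\'er kernel then shows that $f(S/T)$ is itself a limit
point, and these values are dense in the image of $f$.

This removes the F\o{}lner averaging, the concentration estimate on
progressions, the Erd\H{o}s--Tur\'an inequality, the reduction lemma of
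\cite{LT25}, and the separate arguments for finite and infinite order. As in
\cite{KM18, Leu26}, Tao's two-point theorem remains the deep input. Apart from
it, we quote only Mertens' estimates, a classical bound for $\zeta(s)$, and the
Tur\'an--Kubilius inequality.

Several of the ingredients have earlier sources.
Lemma~\ref{lem:persistent} adapts an argument of Elliott \cite{Ell10}, used for
the same purpose in \cite{KM18, CMT25}. The Euler product in
Lemma~\ref{lem:positive} is a simple instance of the correlation formulas of
Klurman \cite{Klu17}, and Lemma~\ref{lem:progression} simplifies the B\'ezout
construction in \cite[Lemma 3.3]{Leu26}. The use of non-negative Fourier
coefficients is familiar from the theory of van der Corput sets \cite{KMF78}.
Steering the value of $f$ by prescribing prime power divisors is the rotation
trick of \cite{KMPT21}; see also \cite{KM18}, and the related work of Tardy
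\cite{Tar26} on pairs $(f(n),g(n+1))$.

\medskip
\noindent\textit{Notation.}
The letter $p$ is reserved for primes, and $\nu_p$ is the $p$-adic valuation. A
\emph{linear form} is a sequence $u_n=\alpha n+\beta$ with $\alpha,\beta\in\N$.
Ordinary and logarithmic averages are written
\[
\E_{n\leq N}\,z_n:=\frac1N\sum_{n\leq N}z_n,
\qquad
\E^{\log}_{n\leq N}\,z_n:=\Bigl(\sum_{n\leq N}\frac1n\Bigr)^{-1}
\sum_{n\leq N}\frac{z_n}{n}.
\]

\section{Pretentious number theory}

We use the language of Granville and Soundararajan. For a Dirichlet character
$\chi$ modulo $q$, let $\widetilde\chi\in\M$ equal $\chi$ at the primes
$p\nmid q$, and equal $1$ at the primes $p\mid q$.

\begin{definition}[Pretentious functions]
For $f,g\in\M$ and $2\leq N\leq\infty$, put
\[
\D(f,g;N)^2:=\sum_{p\leq N}\frac{1-\Re f(p)\overline{g(p)}}{p}
=\frac12\sum_{p\leq N}\frac{|f(p)-g(p)|^2}{p}.
\]
Write $f\sim g$ if $\D(f,g;\infty)<\infty$. We call $f$ \emph{pretentious} if
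$f\sim\widetilde\chi\cdot n^{it}$ for some Dirichlet character $\chi$ and some
$t\in\R$.
\end{definition}

The distance $\D$ obeys the triangle inequality, and is unchanged when both
functions are multiplied by the same element of $\M$. Hence
$\D(f^h,g^h;N)\leq|h|\,\D(f,g;N)$, and the pretentious functions form a subgroup
of $\M$.

The next three lemmas are the results that we quote.

\begin{lemma}[Tao's two-point theorem {\cite[Theorem 1.3]{Tao16}}]\label{lem:tao}
Given non-proportional linear forms $u_n,v_n$ and $\epsilon>0$, there is
$A\geq2$ with the following property. If $g\in\M$, $N\geq A$, and
$|\E^{\log}_{n\leq N}\,g(u_n/v_n)|>\epsilon$, then
$\D(g,\widetilde\chi\cdot n^{it};N)\leq A$ for some character $\chi$ of modulus
at most $A$ and some $|t|\leq AN$.\footnote{Take $g_1=g$, $g_2=\overline g$, and
$x=\omega=N$ in Tao's statement, with $\epsilon/2$ in place of $\epsilon$ to
absorb the term $n=1$. It gives $\D^2<A$ with $\chi$ in place of
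$\widetilde\chi$, and this replacement changes $\D^2$ by at most $A$.}
\end{lemma}

\begin{lemma}[Vinogradov--Korobov bound {\cite[\S6.19]{Tit86}}]\label{lem:zeta}
Uniformly for $\sigma>1$ and real $\tau\neq0$, we have
$\zeta(\sigma+i\tau)\ll|\tau|^{-1}+\log^{2/3}(2+|\tau|)$.
\end{lemma}

\begin{lemma}[Tur\'an--Kubilius inequality {\cite[Chapter 4]{Ell79}}]\label{lem:tk}
For every additive function $\theta:\N\to\R$ and $X\geq2$, there is
$\lambda\in\R$ such that, with an absolute implied constant,
\[
\sum_{m\leq X}|\theta(m)-\lambda|^2\ll X\sum_{p^k\leq X}\frac{\theta(p^k)^2}{p^k}.
\]
\end{lemma}

In Lemma~\ref{lem:tao}, the parameter $t$ may vary with $N$. It stabilizes if
some power of $f$ has a large correlation at every scale.

\begin{lemma}[Persistent correlation]\label{lem:persistent}
Let $u_n,v_n$ be non-proportional linear forms, $f\in\M$, $\epsilon>0$, and let
$\mathcal E\subseteq\N$ be finite. Suppose that for every large $N$, there is
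$h\in\mathcal E$ with $|\E^{\log}_{n\leq N}\,f^h(u_n/v_n)|>\epsilon$. Then $f^h$
is pretentious for some $h\in\mathcal E$.
\end{lemma}

\begin{proof}
Put $N_j:=2^{2^j}$; the implied constants below are independent of $j$. For
large $j$, Lemma~\ref{lem:tao} provides $h_j\in\mathcal E$, a character $\chi_j$
of modulus at most $A$, and $|t_j|\leq AN_j$ with
\begin{equation}\label{eq:local}
\D(f^{h_j},\widetilde\chi_j\cdot n^{ih_jt_j};N_j)\leq A.
\end{equation}
There are only finitely many pairs $(h_j,\chi_j)$, so we can fix $L\in\N$ with
$h_j\mid L$ and $\widetilde\chi_j^{\,L/h_j}=1$ for all $j$. Raising to the power
$L/h_j$ gives $\D(f^L,n^{iLt_j};N_j)\ll1$. Comparing the indices $j$ and $j+1$,
we find that $\tau_j:=L(t_{j+1}-t_j)$ satisfies
\[
\D(1,n^{i\tau_j};N_j)\ll1
\qquad\text{and}\qquad
|\tau_j|\ll N_j^2.
\]
If $\tau_j\neq0$, then the Euler product, Mertens' estimates, and
Lemma~\ref{lem:zeta} yield
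\[
\log N_j\ll\exp\Bigl(\sum_{p\leq N_j}\frac{\cos(\tau_j\log p)}{p}\Bigr)
\asymp\Bigl|\zeta\Bigl(1+\frac1{\log N_j}+i\tau_j\Bigr)\Bigr|
\ll\frac1{|\tau_j|}+(\log N_j)^{2/3}.
\]
Thus $\tau_j\ll1/\log N_j\asymp2^{-j}$ for large $j$. Summing the geometric
series, we see that $t_j=t+O(1/\log N_j)$ for some $t\in\R$, whence
\[
\D(n^{ih_jt_j},n^{ih_jt};N_j)^2\ll|t_j-t|^2\sum_{p\leq N_j}\frac{\log^2p}{p}\ll1.
\]
So \eqref{eq:local} gives $\D(f^{h_j},\widetilde\chi_j\cdot n^{ih_jt};N_j)\ll1$.
Some pair $(h,\chi)$ occurs for infinitely many $j$, and for this pair
$f^h\sim\widetilde\chi\cdot n^{iht}$.
\end{proof}

For pretentious functions, we need only the sign of the correlation.

\begin{definition}[Balanced forms]
Let $M\in\N$. Two linear forms $u_n,v_n$ are \emph{$M$-balanced} if every prime
factor of their leading coefficients divides $M$, and
\[
\gcd(u_n,v_n)=1,\qquad u_n\equiv v_n\Mod M\qquad\text{for all $n\in\N$.}
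\]
Such forms are necessarily non-proportional, and their values are coprime to $M$.
\end{definition}

\begin{lemma}[Non-negative correlation]\label{lem:positive}
Let $u_n,v_n$ be $M$-balanced, where $6\mid M$. If $g\in\M$ satisfies
$g\sim\widetilde\chi$ for a character $\chi$ of modulus dividing $M$, then
$\E^{\log}_{n\leq N}\,g(u_n/v_n)$ tends to a non-negative real number as
$N\to\infty$.
\end{lemma}

\begin{proof}
Since $\widetilde\chi(u_n/v_n)=1$, we may divide $g$ by $\widetilde\chi$ and
assume that $g\sim1$. Writing $g(p)=e^{i\theta_p}$ with $|\theta_p|\leq\pi$, we
then have $\sum_p\theta_p^2/p<\infty$. For $y\geq2$, factor
$g=g_y\cdot e^{i\theta}$, where
\[
g_y(r):=\prod_{p\leq y}g(p)^{\nu_p(r)},
\qquad
\theta(r):=\sum_{p>y}\theta_p\nu_p(r).
\]

If $p\mid M$, then $\nu_p(u_n/v_n)=0$. If $p\nmid M$, then each form is
equidistributed modulo every power of $p$, and $p$ never divides both. Hence
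$\nu_p(u_n/v_n)=k$ is a condition on $n$ modulo $p^{|k|+1}$, of density
$(1-1/p)p^{-|k|}$ for $k\neq0$ and of density $1-2/p$ for $k=0$. These densities
sum to $1$, so the Chinese remainder theorem gives
\[
c_y:=\lim_{N\to\infty}\E_{n\leq N}\,g_y(u_n/v_n)
=\prod_{\substack{p\leq y\\ p\nmid M}}
\biggl(1-\frac2p+2\Bigl(1-\frac1p\Bigr)\sum_{k\geq1}\frac{\cos k\theta_p}{p^k}\biggr).
\]
Each factor is at least $1-4/p$, and $p\geq5$ because $6\mid M$. Therefore
$c_y\geq0$.

Next, apply Lemma~\ref{lem:tk} with $X=\max(u_N,v_N)\ll N$. As neither form
repeats a value, we obtain
\[
\E_{n\leq N}\,|g(u_n/v_n)-g_y(u_n/v_n)|^2
\leq\E_{n\leq N}\,|\theta(u_n)-\theta(v_n)|^2
\ll\sum_{p>y}\frac{\theta_p^2}{p},
\]
with an implied constant depending only on the two forms. The last sum tends to
$0$ as $y\to\infty$, so $\E_{n\leq N}\,g_y(u_n/v_n)$ tends to
$\E_{n\leq N}\,g(u_n/v_n)$ uniformly in $N$. It follows that the latter average
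converges, as $N\to\infty$, to $\lim_{y\to\infty}c_y\geq0$. By partial summation,
the logarithmic average has the same limit.
\end{proof}

\section{Preparation}

Let $a\geq1$ and $b>d\geq0$ satisfy $a\mid\lcm(b,d)$. Every prime power dividing
$a$ divides $b$ or $d$, so we may fix a factorization
\begin{equation}\label{eq:split}
a=a_1a_2,\qquad \gcd(a_1,a_2)=1,\qquad a_1\mid b,\qquad a_2\mid d.
\end{equation}
This is the only use of the divisibility hypothesis.

\begin{lemma}[Balanced progression]\label{lem:progression}
Let $S,T\in\N$ be coprime, with $a_1\mid S$ and $a_2\mid T$. Then there are
$ST$-balanced linear forms $u_n,v_n$ and integers $m_n\to\infty$ such that
\[
\frac{am_n+b}{am_n+d}=\frac ST\cdot\frac{u_n}{v_n}.
\]
\end{lemma}

\begin{proof}
Put $M:=ST$, and take $u_0,v_0\in\N$ with $Su_0-Tv_0=1$. Adding $(T,S)$ to
$(u_0,v_0)$ preserves this equation and changes $u_0-v_0$ by $T-S$, which is
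coprime to $M$. We may therefore arrange that $u_0\equiv v_0\Mod M$. The forms
\[
u_n:=TMn+u_0,\qquad v_n:=SMn+v_0
\]
then satisfy $Su_n-Tv_n=1$ and are $M$-balanced. By \eqref{eq:split}, the number
$m_n:=(bTv_n-dSu_n)/a$ is an integer, and
\[
am_n+b=(b-d)Su_n,\qquad am_n+d=(b-d)Tv_n.\qedhere
\]
\end{proof}

\section{Fourier positivity}

A sequence on $\T$ which stays away from $1$ must have a Fourier coefficient
with negative real part at every large scale. Lemmas~\ref{lem:persistent} and
\ref{lem:positive} rule this out along balanced forms.

\begin{proposition}\label{prop:return}
Let $u_n,v_n$ be $M$-balanced, where $6\mid M$, and let $f\in\M$. Suppose that
every pretentious power $f^h$ with $h\in\N$ satisfies $f^h\sim\widetilde\chi$ for
some character $\chi$ of modulus dividing $M$. Then
\[
1\in\omega\bigl(f(u_n/v_n)\bigr).
\]
\end{proposition}

\begin{proof}
Put $z_n:=f(u_n/v_n)$, and suppose instead that $|z_n-1|\geq\delta>0$ for all
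large $n$. Fix an integer $H\geq16/\delta^2$. For large $n$, the Fej\'er kernel
satisfies
\[
1+2\sum_{h=1}^{H-1}\Bigl(1-\frac hH\Bigr)\Re z_n^h
=\frac1H\left|\frac{z_n^H-1}{z_n-1}\right|^2\leq\frac14.
\]
Its logarithmic average over $n\leq N$ is therefore at most $1/2$ for large $N$.
The weights $2(1-h/H)$ sum to $H-1$, so for every large $N$ there is
$1\leq h<H$ with
\[
\Re\,\E^{\log}_{n\leq N}\,f^h(u_n/v_n)<-\frac1{2H}.
\]
Once $N$ is large enough, Lemma~\ref{lem:positive} forces this $h$ to lie in
\[
\mathcal E:=\{1\leq h<H \,:\, f^h\text{ is not pretentious}\}.
\]
This contradicts Lemma~\ref{lem:persistent}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Interchanging $b$ and $d$ conjugates the limit set, so we may assume that $b>d$.
Call the limit set $\Omega$. For $t\in\R$, put $f_t:=f\cdot n^{-it}$, and let
$G_t$ be the closure of $f_t(\Q_{>0})$, which is a closed subgroup of $\T$. Since
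$(an+b)/(an+d)\to1$, replacing $f$ by $f_t$ does not change $\Omega$. In
particular,
\begin{equation}\label{eq:upper}
\Omega\subseteq G_t\qquad\text{for every $t\in\R$.}
\end{equation}

\begin{proposition}\label{prop:group}
There exists $s\in\R$ such that $\Omega=G_s$.
\end{proposition}

\begin{proof}
The integers $h$ for which $f^h$ is pretentious form a subgroup $\ell\Z$ of
$\Z$. Choose $s\in\R$ and a character $\chi$, of modulus $q$ say, with
$f_s^\ell\sim\widetilde\chi$; if $\ell=0$, take $s=0$ and $q=1$. Every
pretentious power of $f_s$ has the form $f_s^{\ell j}$, and
$f_s^{\ell j}\sim\widetilde\chi^{\,j}$. Hence Lemma~\ref{lem:progression} and
Proposition~\ref{prop:return}, applied to $f_s$ with $M=ST$, show that
\begin{equation}\label{eq:hit}
f_s(S/T)\in\Omega
\qquad\text{whenever}\quad
\gcd(S,T)=1,\quad a_1\mid S,\quad a_2\mid T,\quad 6q\mid ST.
\end{equation}
Now let $r\in\Q_{>0}$, and put
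\[
W:=a_1\prod_{\substack{p\mid 6aq\\ p\nmid a_1}}p^{-1}.
\]
As $j\to\infty$, the valuation $\nu_p(rW^j)$ tends to $+\infty$ for $p\mid a_1$,
and to $-\infty$ for all other $p\mid 6aq$, including those dividing $a_2$. So for
all large $j$, the fraction $rW^j$ in lowest terms meets the conditions in
\eqref{eq:hit}, and $f_s(r)f_s(W)^j\in\Omega$. By Dirichlet's approximation
theorem, $f_s(W)^j\to1$ along some sequence $j\to\infty$. Since $\Omega$ is
closed, we get $f_s(r)\in\Omega$ for every $r$, and so $G_s\subseteq\Omega$. The
reverse inclusion is \eqref{eq:upper}.
\end{proof}

If no twist of $f$ has finite order, then $G_s$ is an infinite closed subgroup of
$\T$, so $\Omega=\T$. If $f_t$ has order $k$, then $G_s\subseteq G_t=\mu_k$ by
\eqref{eq:upper}. In that case $r^{i(t-s)}=f_s(r)\overline{f_t(r)}$ lies in
$\mu_k$ for every $r\in\Q_{>0}$, which forces $s=t$, and hence $\Omega=\mu_k$.
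This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{KMPT21}

\bibitem[CMT25]{CMT25}
D.~Charamaras, A.~Mountakis, and K.~Tsinas,
\emph{On multiplicative recurrence along linear patterns},
J. Lond. Math. Soc. (2) \textbf{112} (2025), Paper No.~e70292.

\bibitem[Ell79]{Ell79}
P.~D.~T.~A. Elliott,
\emph{Probabilistic number theory I: Mean-value theorems},
Springer, 1979.

\bibitem[Ell10]{Ell10}
P.~D.~T.~A. Elliott,
\emph{The value distribution of additive arithmetic functions on a line},
J. Reine Angew. Math. \textbf{642} (2010), 57--108.

\bibitem[KMF78]{KMF78}
T.~Kamae and M.~Mend\`es France,
\emph{Van der Corput's difference theorem},
Israel J. Math. \textbf{31} (1978), 335--342.

\bibitem[Klu17]{Klu17}
O.~Klurman,
\emph{Correlations of multiplicative functions and applications},
Compos. Math. \textbf{153} (2017), 1622--1657.

\bibitem[KM18]{KM18}
O.~Klurman and A.~P. Mangerel,
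\emph{Rigidity theorems for multiplicative functions},
Math. Ann. \textbf{372} (2018), 651--697.

\bibitem[KMPT21]{KMPT21}
O.~Klurman, A.~P. Mangerel, C.~Pohoata, and J.~Ter\"av\"ainen,
\emph{Multiplicative functions that are close to their mean},
Trans. Amer. Math. Soc. \textbf{374} (2021), 7967--7990.

\bibitem[Leu26]{Leu26}
S.-K. Leung,
\emph{Value distribution of multiplicative functions along linear fractional
sequences}, 2026, arXiv:2608.27418.

\bibitem[LT25]{LT25}
S.-K. Leung and C.~T\'afula,
\emph{Multiplicative recurrence of M\"obius transformations},
2025, arXiv:2409.12936.

\bibitem[Tao16]{Tao16}
T.~Tao,
\emph{The logarithmically averaged Chowla and Elliott conjectures for two-point
correlations}, Forum Math. Pi \textbf{4} (2016), e8.

\bibitem[Tar26]{Tar26}
N.~Tardy,
\emph{Two-point correlations of multiplicative functions with dense orbits},
2026, arXiv:2608.26814.

\bibitem[Tit86]{Tit86}
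E.~C. Titchmarsh,
\emph{The theory of the Riemann zeta-function},
2nd ed., revised by D.~R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}

\end{document}
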